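# Unicity of types for $p$-adic $\mathrm{SL}_2$ by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Latham's theorem on the unicity of types for supercuspidal representations $\pi$ of $\mathrm{SL}_2(F)$ in odd residual characteristic. Gelfand's trick shows that a typical representation of a maximal compact subgroup induces irreducibly to $\pi$. Its dimension is therefore the formal degree of $\pi$. The unwanted constituents of $\pi$ are too large for this.

## 1. The theorem and its history

Let $F$ be a nonarchimedean local field with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and residue field $\mathbb F_q$, with $q$ odd. Put
$$G=\mathrm{SL}_2(F),\qquad \tilde G=\mathrm{GL}_2(F),\qquad K=\mathrm{SL}_2(\mathfrak o),\qquad U_n=\begin{pmatrix}1&\mathfrak p^n\\0&1\end{pmatrix}.$$
Representations are smooth and complex, and $\operatorname{ind}$ denotes compact induction.

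Fix an irreducible supercuspidal representation $\pi$ of $G$. It is alone in its inertial class. Thus an irreducible representation $\sigma$ of a maximal compact subgroup $\mathcal K$ is *typical* for $\pi$ if every irreducible representation of $G$ containing $\sigma$ is isomorphic to $\pi$. An *archetype* for $\pi$ is a $G$-conjugacy class of typical pairs $(\mathcal K,\sigma)$. Simple types are recalled in §2.

**Theorem** (Latham [L1, Theorems 1.1 and 2.4]).

1. If $(\mathcal K,\sigma)$ is typical for $\pi$, then $\sigma\cong\operatorname{ind}_J^{\mathcal K}\mu$ for a simple type $(J,\mu)$ contained in $\pi$ with $J\subset\mathcal K$.
2. If $(J,\mu)$ is a simple type contained in $\pi$ and $\mathcal K\supset J$ is a maximal compact subgroup, then $\operatorname{ind}_J^{\mathcal K}\mu$ is the unique representation of $\mathcal K$ typical for $\pi$.
3. If $\pi$ has integral depth, it has exactly one archetype. If it has half-integral depth, it has exactly two, which are conjugate under $\tilde G$ but not under $G$.

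### Previous proofs

Unicity of types is due to Henniart [H] for $\mathrm{GL}_2$ and to Paškūnas [P] for supercuspidals of $\mathrm{GL}_N$. Latham deduced the theorem above from Henniart's theorem and from the case analysis inside its proof. He later treated $\mathrm{SL}_N$ [L2].

The most direct route I know combines Latham's depth-zero theorem [L3] with the building-theoretic method of Latham and Nevins in positive depth [LN1, LN2]. One can also start from Nevins's explicit branching rules [N]. This account and the references are from memory, without a literature search.

These arguments exclude an unwanted constituent of $\pi|_{\mathcal K}$ by finding it in a second representation of $G$, such as a principal series or a perturbed supercuspidal. The choice of that representation depends on the case, and one must prove that it differs from $\pi$.

### What is new

The proof below constructs no second representation. It rests on the criterion
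$$\sigma\text{ is typical for }\pi\iff \operatorname{ind}_{\mathcal K}^G\sigma\cong\pi,$$
which we prove first, without any theory of types. One inequality between dimensions then excludes all unwanted constituents, at every depth and for both classes of maximal compact subgroups.

We do not use unicity for $\mathrm{GL}_2$, branching rules, principal series, covers, or "intertwining implies conjugacy". From type theory we take only the construction of simple types, which is needed to state the theorem.

## 2. Standard background

**Representations** (see [C2]). Irreducible representations of $G$ are admissible. Since $G$ has finite centre, $\pi$ is projective in the category of smooth representations. It also has a *formal degree* $d(\pi)>0$: for any invariant inner product and any unit vector $v$,
$$\int_G|\langle\pi(g)v,v\rangle|^2\,dg=d(\pi)^{-1}.\tag{1}$$

**The tree** (see [S, Ch. II]). The maximal orders $\mathfrak M$ of $M_2(F)$ are the vertices of a tree. They correspond bijectively to the maximal compact subgroups $\mathfrak M^\times\cap G$ of $G$. These subgroups are all $\tilde G$-conjugate and have the same volume, which we normalize to be $1$.

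The normalizer of $K$ in $\tilde G$ is $F^\times\mathrm{GL}_2(\mathfrak o)$. Hence each $\mathcal K$ is its own normalizer in $G$, and $g\mathcal Kg^{-1}$ is $G$-conjugate to $\mathcal K$ exactly when $\det g$ has even valuation.

By elementary divisors, any geodesic of length $a$ has, in a suitable basis of $F^2$, the successive vertices
$$\begin{pmatrix}\mathfrak o&\mathfrak p^{j}\\ \mathfrak p^{-j}&\mathfrak o\end{pmatrix},\qquad j=0,1,\dots,a.\tag{2}$$

A *hereditary order* $\mathfrak A$ of period $e$ is either a vertex ($e=1$) or the intersection of two adjacent vertices ($e=2$). We call these the $e$ *vertices of* $\mathfrak A$, and write $\mathfrak P$ for the radical of $\mathfrak A$.

**Simple types for $\tilde G$** ([BK1]; see [BH, Ch. 4]). Fix a character $\psi$ of $F$ trivial on $\mathfrak p$ but not on $\mathfrak o$. Twisting by a character of the determinant does not affect restriction to $G$. Up to such a twist, a maximal simple type $(\tilde J,\lambda)$ of $\tilde G$ is attached to a hereditary order $\mathfrak A$ and an integer $l\ge0$, and has the following form.

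* If $l=0$, then $e=1$, $\tilde J=\mathfrak A^\times$, and $\lambda$ is inflated from an irreducible cuspidal representation of $\mathrm{GL}_2(\mathbb F_q)$. It has dimension $q-1$.
* If $l>0$, there is an element $\beta$ with $\beta\mathfrak A=\mathfrak P^{-l}$ such that $E=F[\beta]$ is a quadratic field of ramification index $e$ and $E^\times$ normalizes $\mathfrak A$. When $e=1$, the characteristic polynomial of $\varpi^l\beta$ is irreducible modulo $\mathfrak p$. When $e=2$, the integer $l$ is odd. We have
$$\tilde J=\mathfrak o_E^\times(1+\mathfrak P^{\lceil l/2\rceil}),\qquad \lambda(1+x)=\psi(\operatorname{tr}\beta x)\cdot\mathrm{id}\quad(x\in\mathfrak P^l).$$
The representation $\lambda$ extends to $E^\times\tilde J$. Its dimension is $1$ for odd $l$ and $q$ for even $l$.

**Simple types for $G$** ([KS], [BK2]). These are the pairs $(J,\mu)$ with $J=\tilde J\cap G$ and $\mu$ an irreducible constituent of $\lambda|_J$. For each of them, $\operatorname{ind}_J^G\mu$ is irreducible and supercuspidal, and its depth is $l/e$. Every irreducible supercuspidal representation of $G$ arises in this way. By Frobenius reciprocity, $\pi$ contains $(J,\mu)$ exactly when $\pi\cong\operatorname{ind}_J^G\mu$.

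## 3. Typical representations induce irreducibly

This section does not use simple types or the assumption that $q$ is odd.

The first lemma is Gelfand's trick, applied to the anti-involution of Mœglin, Vignéras and Waldspurger [MVW]. Its conclusion is classical for $\mathrm{GL}_2$ (see [C1]), and for our $\pi$ it can also be read from [N].

**Lemma 1.** *An irreducible representation $(\rho,V)$ of $G$ is multiplicity free on every maximal compact subgroup.*

*Proof.* By $\tilde G$-conjugation it suffices to treat $K$. We claim that for every $g\in M_2(F)$ there is $h\in\mathrm{GL}_2(\mathfrak o)$ with
$$\det h=-1,\qquad hgh^{-1}=\operatorname{tr}(g)-g.$$
This is clear for scalar $g$. The condition is unchanged if we add a scalar to $g$ or multiply $g$ by a nonzero scalar. So we may assume that $g$ is integral and nonscalar modulo $\mathfrak p$. Then $\mathfrak o^2$ has a basis of the form $(v,gv)$. In this basis
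$$g=\begin{pmatrix}0&-n\\1&t\end{pmatrix},\qquad\text{and}\qquad h=\begin{pmatrix}1&t\\0&-1\end{pmatrix}$$
satisfies $hg=(t-g)h$. This proves the claim.

Put $\delta=\operatorname{diag}(1,-1)$ and $\theta(g)=\delta g^{-1}\delta^{-1}$. Then $\theta$ is a measure-preserving anti-involution of $G$. For $g\in G$ we have $g^{-1}=\operatorname{tr}(g)-g$, so $\theta(g)$ is the conjugate of $g$ by $\delta h\in K$.

Let $\mathcal H$ be the convolution algebra of functions in $C_c^\infty(G)$ invariant under $K$-conjugation. The map $f\mapsto f\circ\theta$ reverses products and fixes every element of $\mathcal H$. Hence $\mathcal H$ is commutative.

Let $W$ be a $K$-isotypic component of $V$. It is finite-dimensional, so by the density theorem every $A\in\operatorname{End}_K(W)$ equals $\rho(f)|_W$ for some $f\in C_c^\infty(G)$. Averaging over $K$-conjugation, we may take $f\in\mathcal H$. Thus $\operatorname{End}_K(W)$ is commutative, and the multiplicity is at most one. ∎

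The next proposition sharpens the familiar fact that a type for $\pi$ induces to a multiple of $\pi$ (compare [BK3, §5]).

**Proposition 2.** *An irreducible representation $\sigma$ of a maximal compact subgroup $\mathcal K$ is typical for $\pi$ if and only if $\operatorname{ind}_{\mathcal K}^G\sigma\cong\pi$. In that case $\dim\sigma=d(\pi)$.*

*Proof.* Put $\Pi=\operatorname{ind}_{\mathcal K}^G\sigma$. Frobenius reciprocity gives $\operatorname{Hom}_G(\Pi,\rho)=\operatorname{Hom}_{\mathcal K}(\sigma,\rho)$. So $\sigma$ is typical exactly when every irreducible quotient of $\Pi$ is isomorphic to $\pi$. This proves "if".

Suppose that $\sigma$ is typical. Since $\Pi$ is nonzero and finitely generated, it has an irreducible quotient, which must be $\pi$. By projectivity, $\Pi\cong\pi\oplus\Pi'$. If the finitely generated representation $\Pi'$ were nonzero, it too would have $\pi$ as a quotient. Then $\sigma$ would occur at least twice in $\pi$, contrary to Lemma 1. Hence $\Pi\cong\pi$.

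Finally, give $\Pi$ its natural inner product and take a unit vector supported on $\mathcal K$. Its diagonal matrix coefficient is that of a unit vector of $\sigma$, extended by zero to $G$. By Schur orthogonality on $\mathcal K$, the integral (1) equals $1/\dim\sigma$. ∎

## 4. Two dimension bounds

**Lemma 3.** *If a representation $\sigma$ of $K$ is nontrivial on $U_n$, where $n\ge0$, then $\dim\sigma\ge q^n$.*

*Proof.* The restriction of $\sigma$ to $U_0\cong\mathfrak o$ contains a character $\chi$ nontrivial on $\mathfrak p^n$. Since $q$ is odd, every $t\in1+\mathfrak p$ is the square of a unit $c$. Conjugation by $\operatorname{diag}(c,c^{-1})$ shows that $\sigma$ also contains $\chi_t:x\mapsto\chi(tx)$.

If $\chi_t=\chi_{t'}$, then $\chi$ is trivial on $(t-t')\mathfrak o$, so $t\equiv t'\pmod{\mathfrak p^{n+1}}$. Hence $\sigma$ contains at least $q^n$ distinct characters of $U_0$. ∎

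The other bound is read off from the definition of a simple type.

**Lemma 4.** *Let $(J,\mu)$ be a simple type, with $\mathfrak A,e,l$ as in §2, and put $s=\lfloor l/e\rfloor$.*

*(a) If $\mathfrak M$ is a vertex of $\mathfrak A$, then $\dim\operatorname{ind}_J^{\mathfrak M^\times\cap G}\mu<q^{s+e}$.*

*(b) If, in some basis,*
$$\mathfrak A=\begin{pmatrix}\mathfrak o&\mathfrak p^{a}\\ \mathfrak p^{e-1-a}&\mathfrak o\end{pmatrix},\tag{3}$$
*then in that basis $U_{s+a}$ is contained in $J$ and fixes no nonzero vector of $\mu$.*

*Proof.* (a) The dimension is at most $[\mathfrak M^\times:\tilde J]\dim\lambda$. The index is $1$ if $l=0$. If $l>0$, put $m=\lceil l/2\rceil$. Counting units modulo $\mathfrak P^m$ gives
$$[\mathfrak M^\times:\tilde J]=[\mathfrak M^\times:\mathfrak A^\times]\,\frac{|(\mathfrak A/\mathfrak P^m)^\times|}{|(\mathfrak o_E/\mathfrak p_E^m)^\times|}=\begin{cases}(q-1)q^{2m-1}&\text{if }e=1,\\ (q+1)(q-1)q^{m-1}&\text{if }e=2.\end{cases}$$
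In every case, multiplying the index by $\dim\lambda$ gives $(q^e-1)q^s<q^{s+e}$.

(b) Rescaling the first basis vector reduces us to $a=0$. For $l=0$, the assertion is the definition of cuspidality.

For $l>0$ we have $U_s\subset(1+\mathfrak P^l)\cap G\subset J$, and $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\in U_s$ acts by the scalar $\psi(\beta_{21}x)$. So it suffices to show that $\beta_{21}$ has valuation $-s$.

If $e=1$, this holds because the reduction of $\varpi^s\beta$ has no eigenvalue in $\mathbb F_q$ and so is not triangular. If $e=2$, then $\varpi^{s+1}\beta$ generates $\mathfrak P=\left(\begin{smallmatrix}\mathfrak p&\mathfrak o\\ \mathfrak p&\mathfrak p\end{smallmatrix}\right)$. Its determinant therefore has valuation $1$, which forces its lower left entry to have valuation $1$. ∎

## 5. Proof of the theorem

If $(J,\mu)$ is any simple type in $\pi$ and $J\subset\mathcal K$, then $\operatorname{ind}_J^{\mathcal K}\mu$ induces to $\pi$. It is therefore irreducible, and it is typical by Proposition 2.

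Now fix one simple type $(J,\mu)$ in $\pi$, with $\mathfrak A,e,l,s$ as above. Let $K_i$, for $1\le i\le e$, be the maximal compact subgroups at the vertices of $\mathfrak A$, and put $\tau_i=\operatorname{ind}_J^{K_i}\mu$. These representations are typical, so Proposition 2 and Lemma 4(a) give
$$d(\pi)=\dim\tau_i<q^{s+e}.\tag{4}$$

**Claim.** *Every typical pair $(\mathcal K,\sigma)$ is $G$-conjugate to some $(K_i,\tau_i)$.*

By Proposition 2, $\sigma$ occurs in $\pi=\operatorname{ind}_J^G\mu$. Realize it there as a space of functions on $G$, with values in the space of $\mu$. Translating this space by an element of $G$ replaces $(\mathcal K,\sigma)$ by a conjugate, so we may assume that one of its functions is nonzero at $1$. Evaluation at $1$ then shows that
$$\operatorname{Hom}_{J\cap\mathcal K}(\sigma,\mu)\ne0.\tag{5}$$

Take the geodesic from the vertex of $\mathcal K$ to the farthest vertex of $\mathfrak A$, and let $a\ge e-1$ be its length. Choose a basis in which it has the form (2). Then $\mathcal K=K$, and $\mathfrak A$ has the form (3).

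By Lemma 4(b), the group $U_{s+a}$ lies in $J\cap\mathcal K$ and fixes no nonzero vector of $\mu$. By (5), it acts nontrivially on $\sigma$. Lemma 3, Proposition 2 and (4) now give
$$q^{s+a}\le\dim\sigma=d(\pi)<q^{s+e}.$$
Hence $a=e-1$, which says that $\mathcal K$ is one of the $K_i$. In particular $J\subset\mathcal K$, so (5) and Frobenius reciprocity give $\sigma\cong\tau_i$. This proves the claim.

**Part 1** follows, because a $G$-conjugate of $(J,\mu)$ is again a simple type in $\pi$.

**Part 3.** If the depth $l/e$ is an integer, then $e=1$, and the claim gives exactly one archetype.

Otherwise $e=2$ and $l$ is odd. Then $\lambda$ is a character that extends to $E^\times\tilde J$, so conjugation by $\beta$ preserves $(J,\mu)$. It also preserves $\mathfrak A$, and hence the set $\{K_1,K_2\}$. Since $\det\beta$ has odd valuation $-l$, the group $\beta K_1\beta^{-1}$ is not $G$-conjugate to $K_1$, and so it must be $K_2$. Thus $\beta$ carries $(K_1,\tau_1)$ to $(K_2,\tau_2)$, while no element of $G$ does. By the claim, there are exactly these two archetypes.

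**Part 2.** Only uniqueness remains. A given $\mathcal K$ is $G$-conjugate to at most one $K_i$. By the claim, any two typical representations of $\mathcal K$ are therefore conjugate under $N_G(\mathcal K)=\mathcal K$, and so are isomorphic. ∎

## 6. The relation with $\mathrm{GL}_2$

In [L1], the key step is that archetypes for $G$ come from $\tilde G$ by restriction. Here this follows from the theorem, as does the description of the archetypes of an $L$-packet [L1, Proposition 3.3].

**Corollary.** *Let $\tilde\pi$ be an irreducible supercuspidal representation of $\tilde G$ containing the maximal simple type $(\tilde J,\lambda)$, with $\tilde J\subset\mathrm{GL}_2(\mathfrak o)$. Put $\tilde\tau=\operatorname{ind}_{\tilde J}^{\mathrm{GL}_2(\mathfrak o)}\lambda$. The representations of $K$ typical for some constituent of $\tilde\pi|_G$ are exactly the irreducible constituents of $\tilde\tau|_K$.*

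*Proof.* Let $\mu$ be an irreducible constituent of $\lambda|_J$. Then $\tau=\operatorname{ind}_J^K\mu$ occurs in $\tilde\tau|_K$ and is typical for a constituent of $\tilde\pi|_G$.

By Clifford theory, the constituents of $\tilde\pi|_G$ form one $\tilde G$-orbit. By part 3 of the theorem, so do their typical pairs. The typical representations of $K$ are therefore the conjugates of $\tau$ under $N_{\tilde G}(K)=F^\times\mathrm{GL}_2(\mathfrak o)$. By Clifford theory again, these are the constituents of $\tilde\tau|_K$. ∎

Conjugating by $\tilde G$ gives the same statement for every maximal compact subgroup.
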